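\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal U}
\newcommand{\Iw}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Nn}{\mathscr N}
\newcommand{\Na}{\mathscr N_{\mathrm{aff}}}
\newcommand{\Sa}{S_{\mathrm{aff}}}
\newcommand{\Ap}{\mathscr A}
\newcommand{\Cp}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\oP}{\overline P}
\newcommand{\oN}{\overline N}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title[Supercuspidality in characteristic $p$]{Supercuspidality and pro-$p$ Iwahori invariants in characteristic $p$: a direct proof}
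\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the group of points of a connected reductive group over a nonarchimedean local field of residue characteristic $p$. Let $\pi$ be an irreducible admissible representation of $G$ over an algebraically closed field of characteristic $p$. Ollivier and Vign\'eras proved that three conditions are equivalent: $\pi$ is supercuspidal; the Hecke module of its pro-$p$ Iwahori invariants is supersingular; this module has a supersingular subquotient. Their proof uses the classification of the irreducible admissible representations and that of the simple Hecke modules.

We give a short proof, for arbitrary $G$, which uses neither classification. Its main step computes the support of a Hecke eigenvector on a single Bruhat cell. We also recover the equivalence between supercuspidality and supersingularity, without the change of weight theorem.
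\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

1.1. Fix a nonarchimedean local field $F$ with finite residue field of characteristic $p$, and let $G$ be the group of $F$-points of a connected reductive $F$-group. All representations are smooth, with coefficients in an algebraically closed field $R$ of characteristic $p$.

An irreducible admissible representation $\pi$ of $G$ is \emph{supercuspidal} if it is not a subquotient of any $\Ind_P^G\sigma$, where $P=MN$ is a proper parabolic subgroup and $\sigma$ is an irreducible admissible representation of $M$. There is also a notion of \emph{supersingular} representation, defined through the Satake transform (\S\ref{sec:satake}). Finally, if $\I$ is a pro-$p$ Iwahori subgroup, then $\pi^\I$ is a nonzero finite dimensional right module over the Hecke algebra $\Hh$ of $\I$. Such a module is \emph{supersingular} if a certain ideal of a central subalgebra of $\Hh$ acts nilpotently on it (\S\ref{sec:center}).

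\medskip

1.2. The purpose of this article is to give a direct proof of the main theorem of Ollivier and Vign\'eras \cite[Thms.~1.1 and 5.3]{OV}.

\begin{theorem}\label{thm:intro}
For an irreducible admissible $R$-representation $\pi$ of $G$, the following conditions are equivalent:
\begin{enumerate}
\item $\pi$ is supercuspidal;
\item the $\Hh$-module $\pi^\I$ is supersingular;
\item the $\Hh$-module $\pi^\I$ has a nonzero supersingular subquotient;
\item $\pi$ is supersingular.
\end{enumerate}
\end{theorem}

1.3. The equivalence of (1) and (4) is due to Abe, Henniart, Herzig and Vign\'eras \cite[Thm.~5]{AHHV}, after Herzig \cite{Her} for $\mathrm{GL}_n$. They deduce it from their classification of the irreducible admissible representations, which depends on the change of weight theorem. The proof of Theorem \ref{thm:intro} in \cite{OV} uses that classification and three further inputs:
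\begin{itemize}
\item[-] Abe's classification of the simple $\Hh$-modules \cite{Abe1};
\item[-] the compatibility of parabolic induction with the functor of $\I$-invariants and with its left adjoint \cite[\S4]{OV};
\item[-] the computation in \cite{AHenV} of these two functors on the objects of the two classifications.
\end{itemize}
Since then the change of weight theorem has been reproved \cite{AHerV}, and the theory has been extended to other coefficient fields by descent \cite{HV3}. We know of no earlier proof for general $G$ that avoids the classifications. Ollivier asked for such a proof in the introduction of \cite{Ol}, where she obtained the equivalence of (3) and (4) for $\mathrm{GL}_n$ over a finite extension of $\mathbb Q_p$.

\medskip

1.4. We use none of the results listed in 1.3. We work instead with eigenvectors $v\in\pi^\I$ of the affine subalgebra of $\Hh$. They exist as soon as the operators $\tau_t$ attached to the nontrivial translations are nilpotent. Such a $v$ is supersingular unless it behaves like the trivial or the sign character on some component of the root system (\S\ref{sec:eigenmod}).

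The new part of the argument is the proof of (3) $\Rightarrow$ (1), in Proposition \ref{prop:subq}. A relation in rank one, applied along galleries, shows that the translates of $v$ by the affine Weyl group all generate the same representation of a minimal parabolic subgroup $B$. If $\pi$ is a subquotient of $\Ind_P^G\sigma$, these translates are therefore all nonzero on one Bruhat cell, and the same relation determines their supports there. Evaluating at the base point of the cell shows that $v$ is of trivial or of sign type on some component.

For (1) $\Rightarrow$ (2), a nonzero eigenvalue of some $\tau_t$ exhibits $\pi$ as a subquotient of a parabolically induced representation (Proposition \ref{prop:ord}). If there is no such eigenvalue and $\pi^\I$ is not supersingular, we find an eigenvector of trivial type on some component. The unipotent radical of a proper parabolic subgroup then acts trivially on $\pi$.

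\medskip

1.5. The equivalence of (1), (2) and (3) relies on standard structure theory of $G$, on the presentation of $\Hh$, and on the formulas for the central elements that define supersingular modules. To include (4) we also need the basic properties of the Satake transform. These facts are stated in Section \ref{sec:not} and in \S\ref{sec:satake}.

Several auxiliary statements are known, and we prove them only to keep the article self-contained. Lemmas \ref{lem:exist} and \ref{lem:type} belong to the description of supersingular modules by Ollivier \cite{Ol} and Vign\'eras \cite{Vi3}; see also He and Nie \cite{HN}. Proposition \ref{prop:ord} is a consequence of Emerton's theory of ordinary parts \cite{Em}, \cite{Vi4}, and our proof adapts his construction. Lemma \ref{lem:satake} is a form of the compatibility between the Satake and Bernstein isomorphisms \cite{Ol}, \cite{Vi3}.

Two ideas in the proof of Proposition \ref{prop:subq} also come from elsewhere. Pa\v{s}k\=unas \cite{Pas} used a relation like \eqref{eq:rankone} to study the restriction of representations of $\mathrm{GL}_2(F)$ to $B$, and Lemma \ref{lem:gallery} carries this idea to higher rank. The contraction argument of Lemma \ref{lem:cell} is the one used for principal series by Vign\'eras \cite{Vi0}.

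\section{Notation and Preliminaries}\label{sec:not}

Let $T$ be a maximal split torus of $G$, with centralizer $Z$ and normalizer $\Nn$, and let $B=ZU$ be a minimal parabolic subgroup. Put $W_0=\Nn/Z$. Fix a uniformizer $\varpi$ of $F$ and let
$$\Lambda=\{\mu(\varpi)\ :\ \mu\in X_*(T)\}\subset T.$$
The group $\Nn$ acts on $\Lambda$ by conjugation, through $W_0$. We often use the fact that a nonzero representation of a pro-$p$ group has a nonzero fixed vector.

\subsection{Root system and Weyl groups}\label{sec:BT}
The facts in this subsection come from \cite{BT}; see \cite[\S\S3--4]{Vi1} for an account in the present setting.

\subsubsection{The apartment}
Let $\Ap$ be the apartment of $T$ in the semisimple building. We take a special vertex as origin and fix a $W_0$-invariant scalar product $(\cdot\,,\cdot)$. There is a reduced root system $\Sigma$ in the dual of $\Ap$ such that the walls are the zero sets of the \emph{affine roots} $A=\alpha+r$, with $\alpha\in\Sigma$ and $r\in\mathbb Z$. We call $\alpha$ the \emph{gradient} of $A$. The group $B$ determines the positive roots $\Sigma^+$.

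Let $\Cp$ be the alcove with vertex $0$ in the dominant chamber. Let $\K$ be the parahoric subgroup of $0$, let $\Iw$ be the Iwahori subgroup of $\Cp$, and let $\I$ be its pro-$p$ radical. We have $\Iw=Z^0\I$ with $Z^0=Z\cap\Iw$, and $Z^0/(Z^0\cap\I)$ is a finite abelian group.

The group $\Nn$ acts on $\Ap$ and on the affine roots. For $x\in\Nn$ and $\alpha\in\Sigma$, the notation $x\alpha$ always refers to the action on gradients, which factors through $W_0$. An element $t\in T$ acts on $\Ap$ by a translation $\nu(t)$. The group $\nu(\Lambda)$ is a full lattice on which the roots take integer values. The length $\ell(x)$ is the number of walls between $\Cp$ and $x\Cp$.

\subsubsection{Root subgroups and Iwahori decompositions}
The root subgroup $U_\alpha$ of $\alpha\in\Sigma$ has a strictly decreasing, exhaustive and separated filtration by compact open pro-$p$ subgroups $U_{\alpha+r}$, $r\in\mathbb Z$. We have $xU_Ax^{-1}=U_{xA}$ for $x\in\Nn$. In particular, conjugation by $t\in T$ contracts $U_\alpha$ when $\alpha(\nu(t))<0$.

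For $x\in\Nn$, both $x\I x^{-1}$ and $x\Iw x^{-1}$ meet $U_\alpha$ in $U_A$, where $A$ is the smallest affine root of gradient $\alpha$ that is positive on $x\Cp$. The groups $U$ and
$$U[x]:=U\cap x\I x^{-1}$$
are the products, in any order and with unique factorization, of their intersections with the $U_\alpha$, $\alpha\in\Sigma^+$. If $MN$ and $M\oN$ are opposite parabolic subgroups with $Z\subset M$, then
\begin{equation}\label{eq:iwahori}
\I=(\I\cap N)(\I\cap M)(\I\cap\oN).
\end{equation}

\subsubsection{Simple affine reflections}
The set $\Sa$ of reflections in the walls of $\Cp$ generates the affine Weyl group. This is a subgroup of $\Nn/Z^0$ which acts simply transitively on the alcoves and maps onto $W_0$. Let $\Na$ be its preimage in $\Nn$.

For $s\in\Sa$, let $A_s$ be the affine root which vanishes on the wall of $s$ and is positive on $\Cp$, and let $\alpha_s$ be its gradient. Fix an admissible lift $n_s\in\Nn$ of $s$ \cite[\S4.2]{Vi1}. The subgroup $U_{A_s+1}$ is normal in $U_{A_s}$, and its index $q_s>1$ is a power of $p$. The set $\Iw\sqcup\Iw n_s\Iw$ is a group, and for any lift $n$ of $s$ we have
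\begin{equation}\label{eq:cosets}
\I n\I=\bigsqcup_{u\in U_{A_s}/U_{A_s+1}}un\I .
\end{equation}
Every $w\in\Nn$ has a \emph{reduced expression} $w=n_{s_1}\cdots n_{s_l}\omega$, with $l=\ell(w)$ and $\ell(\omega)=0$. The affine roots that are positive on $\Cp$ and negative on $w\Cp$ are the $n_{s_1}\cdots n_{s_{i-1}}A_{s_i}$, for $1\le i\le l$.

\subsubsection{Irreducible components}
The irreducible components $\Sigma_j$ of $\Sigma$ give an orthogonal decomposition $\Ap=\bigoplus_j\Ap_j$ and a partition $\Sa=\bigsqcup_jS_j$, with $|S_j|\ge2$. The linear relations among the $\alpha_s$ are spanned by one relation for each $j$, of the form
\begin{equation}\label{eq:relation}
\sum_{s\in S_j}m_s\alpha_s=0,\qquad m_s>0 .
\end{equation}
For $\alpha\in\Sigma_j$, the value at $\varpi$ of the corresponding relative coroot is an element $t_\alpha\in\Lambda$. It lies in the group generated by $Z^0$ and the $n_s$, $s\in S_j$, and $\nu(t_\alpha)$ is a nonzero multiple of $\alpha^\vee$. Taking a suitable product of the $t_\alpha^{\pm1}$, we fix
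$$t_0\in\Lambda\cap\Na\quad\text{with}\quad\alpha(\nu(t_0))<0\ \text{ for all }\alpha\in\Sigma^+ .$$

\subsection{The pro-$p$ Iwahori Hecke algebra}

\subsubsection{Presentation}
Let $\Hh=R[\I\backslash G/\I]$, and let $\tau_g$ be the characteristic function of $\I g\I$. For a representation $\pi$ of $G$, the right action of $\Hh$ on $\pi^\I$ is
$$v\tau_g=\sum_{\gamma\in\I g^{-1}\I/\I}\gamma v .$$
By \cite[Thm.~2.2]{Vi1}, the $\tau_w$ for $w\in\Nn/(Z^0\cap\I)$ form a basis of $\Hh$, and
$$\tau_w\tau_{w'}=\tau_{ww'}\ \text{ if }\ell(ww')=\ell(w)+\ell(w'),\qquad \tau_{n_s}^2=c_s\tau_{n_s}=\tau_{n_s}c_s ,$$
where $c_s$ is a linear combination of the $\tau_y$, $y\in Z^0$. We write $\tau_s=\tau_{n_s}$ and $\tau_s^*=\tau_s-c_s$, so that
\begin{equation}\label{eq:quad}
\tau_s\tau_s^*=0 .
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $s\in\Sa$. There is a finite family of pairs $(u_i,y_i)\in U_{A_s}\times Z^0$ such that, for every representation $\pi$ of $G$ and every $v\in\pi^\I$,
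\begin{align}
v\tau_s&=\sum_{u\in U_{A_s}/U_{A_s+1}}un_s^{-1}v,\label{eq:taus}\\
v&=n_s(v\tau_s^*)+\sum_i(1-u_i)\,n_sy_iv.\label{eq:rankone}
\end{align}
\end{lemma}

\begin{proof}
Write $n=n_s$ and $A=A_s$. The first formula follows from \eqref{eq:cosets}. If $u\in U_A\smallsetminus U_{A+1}$, then $nun^{-1}$ lies in $U_{-A}\smallsetminus U_{-A+1}$. It is thus outside $\Iw$, so it belongs to $\Iw n\Iw=U_AnZ^0\I$. Applying $n$ to \eqref{eq:taus} therefore gives
$$n(v\tau_s)=v+\sum_iu_iny_iv,$$
with one pair $(u_i,y_i)$ for each nontrivial coset. Put $c=\sum_i\tau_{y_i^{-1}}$. Then
$$v=n\bigl(v(\tau_s-c)\bigr)+\sum_i(1-u_i)ny_iv ,$$
and it remains to see that $c=c_s$.

The group $U_{A+1}$ fixes $v$ and every element of $n\pi^\I$. The sum of the elements of $U_A/U_{A+1}$ kills $v$ and each $(1-u_i)ny_iv$, and it sends $nv'$ to $v'\tau_{n^{-1}}$ for $v'\in\pi^\I$. Hence $v(\tau_s-c)\tau_{n^{-1}}=0$. Taking $v=\one_\I\in R[\I\backslash G]$ and multiplying on the right by $\tau_{n^2}$, we get $\tau_s^2=c\tau_s$. The $\tau_y\tau_s=\tau_{yn}$, for $y\in Z^0/(Z^0\cap\I)$, are linearly independent, so $c=c_s$.
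\end{proof}

\subsubsection{Central elements and supersingular modules}\label{sec:center}
Let $o\in\Ap$ be \emph{regular}, meaning that no $\alpha\in\Sigma$ vanishes at $o$. Given a reduced expression $w=n_{s_1}\cdots n_{s_l}\omega$, put $\gamma_i=n_{s_1}\cdots n_{s_{i-1}}\alpha_{s_i}$ and
\begin{equation}\label{eq:walk}
E_o(w)=e_1\cdots e_l\,\tau_\omega,\qquad
e_i=\begin{cases}\tau_{s_i}&\text{if }\gamma_i(o)<0,\\ \tau^*_{s_i}&\text{if }\gamma_i(o)>0.\end{cases}
\end{equation}
Put also $\tau_w^*=\tau^*_{s_1}\cdots\tau^*_{s_l}\tau_\omega$. These elements do not depend on the reduced expression; the $E_o(w)$ form the alcove walk basis of \cite[\S5]{Vi1}. We use two of their properties, for $t,t'\in\Lambda$.
\begin{itemize}
\item[(E1)] If $\nu(t)$, resp.\ $-\nu(t)$, lies in the closed Weyl chamber of $o$, then $E_o(t)$ equals $\tau_t$, resp.\ $\tau_t^*$. The product $E_o(t')E_o(t)$ equals $E_o(t't)$ if $\nu(t)$ and $\nu(t')$ lie in a common closed Weyl chamber, and is $0$ otherwise \cite[Thm.~5.25, Ex.~5.30]{Vi1}.
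\item[(E2)] The sum $z_t=\sum_{t'}E_o(t')$ over the $W_0$-orbit of $t$ is central in $\Hh$ and does not depend on $o$ (\cite{Vi2}, \cite[\S5]{Vi3}; see \cite{Ol} for split groups).
\end{itemize}
Let $\Lambda^\bullet=\{t\in\Lambda:\nu(t)\ne0\}$. The $z_t$ span the central subalgebra $\mathcal Z_T$ of \cite[\S\S1.2--1.3]{Vi3}, and those with $t\in\Lambda^\bullet$ span its ideal $\mathcal Z_{T,\ell>0}$. As in \cite[\S5.1]{OV}, an element of a right $\Hh$-module is \emph{supersingular} if a power of $\mathcal Z_{T,\ell>0}$ kills it. A module is \emph{supersingular} if all its elements are.

A closed Weyl chamber contains $\nu(t')$ for exactly one $t'$ in the orbit of $t$. So (E1) gives $z_tE_o(t)=E_o(t)^2$ (compare \cite[Lemma 5.19]{Abe2}). Two choices of $o$ yield
\begin{equation}\label{eq:ztau}
z_t^k\,\tau_t=\tau_t^{k+1},\qquad z_t^k\,\tau_t^*=(\tau_t^*)^{k+1}\qquad(k\ge0).
\end{equation}

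\section{Eigenvectors for the affine Hecke algebra}

By an \emph{eigenvector} in a right $\Hh$-module we mean a vector $v\neq0$ whose line is stable under $\tau_y$ for all $y\in Z^0$ and under $\tau_s$ for all $s\in\Sa$. By \eqref{eq:quad}, for each $s$ at least one of $v\tau_s$ and $v\tau_s^*$ is zero. We say that $v$ is
\begin{itemize}
\item[-] \emph{of sign type on $\Sigma_j$} if $v\tau_s\ne0$ for all $s\in S_j$;
\item[-] \emph{of trivial type on $\Sigma_j$} if $v\tau^*_s\ne0$ for all $s\in S_j$.
\end{itemize}
For $\alpha\in\Sigma_j$, a reduced expression of $t_\alpha$ involves only $Z^0$ and the $n_s$ with $s\in S_j$. Hence
\begin{equation}\label{eq:types}
v\tau_{t_\alpha}\in R^\times v\ \text{ in the first case},\qquad v\tau^*_{t_\alpha}\in R^\times v\ \text{ in the second case}.
\end{equation}

\subsection{Eigenvectors in Hecke modules}\label{sec:eigenmod}

\begin{lemma}\label{lem:exist}
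Let $\m\ne0$ be a finite dimensional $\Hh$-module on which $\tau_t$ is nilpotent for every $t\in\Lambda^\bullet$. Then $\m$ contains an eigenvector.
\end{lemma}

\begin{proof}
We first show that $\m\tau_w=0$ when $\ell(w)$ is large. For each Weyl chamber $D$ and each simple root $\alpha$ of $D$, choose $t=t_{D,\alpha}\in\Lambda$ such that $\alpha(\nu(t))>0$ and the other simple roots of $D$ vanish at $\nu(t)$. As $\tau_{t^k}=\tau_t^k$, we may replace $t$ by a power and assume that $\m\tau_t=0$.

For all but finitely many alcoves $w\Cp$, there is a pair $(D,\alpha)$ such that $w\Cp\subset D$ and $\alpha>\alpha(\nu(t))$ on $w\Cp$, where $t=t_{D,\alpha}$. Then $t^{-1}w\Cp\subset D$. Let $\gamma$ be a root which is positive on $D$. Among the walls of gradient $\pm\gamma$, there are $\gamma(\nu(t))$ more between $\Cp$ and $w\Cp$ than between $\Cp$ and $t^{-1}w\Cp$. Summing over $\gamma$ gives $\ell(w)=\ell(t)+\ell(t^{-1}w)$. Thus $\tau_w=\tau_t\tau_{t^{-1}w}$ kills $\m$.

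Now take $v_0\neq0$ in $\m$ whose line is stable under the commuting operators $\tau_y$, $y\in Z^0$. Take $w\in\Na$ of maximal length such that $v=v_0\tau_w\neq0$. The line $Rv$ is stable under the $\tau_y$, since $w$ normalizes $Z^0$. If $\ell(wn_s)>\ell(w)$, then $v\tau_s=0$ by maximality. Otherwise $\tau_w=\tau_{wn_s^{-1}}\tau_s$, so $v\tau_s=vc_s\in Rv$.
\end{proof}

\begin{lemma}\label{lem:type}
An eigenvector $v$ is supersingular if and only if there is no component $\Sigma_j$ on which it is of sign type or of trivial type.
\end{lemma}

\begin{proof}
If there is such a component, then $v$ is not supersingular, by \eqref{eq:types} and \eqref{eq:ztau}.

Suppose there is none. For each $j$, the sets $\{s\in S_j:v\tau_s=0\}$ and $\{s\in S_j:v\tau_s^*=0\}$ are nonempty and cover $S_j$. As $|S_j|\ge2$, we can partition $S_j$ into two nonempty sets $S_j^-$ and $S_j^+$, contained in the first and in the second set respectively. By \eqref{eq:relation}, there is a regular $o\in\Ap$ such that $\alpha_s(o)<0$ for $s\in S_j^-$ and $\alpha_s(o)>0$ for $s\in S_j^+$, for all $j$. For this $o$ and any $w$ of positive length, the first factor $e_1$ in \eqref{eq:walk} kills $v$. By (E2), $vz_t=0$ for all $t\in\Lambda^\bullet$.
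\end{proof}

\subsection{Eigenvectors in representations}

Let $\pi$ be a representation of $G$ and let $v\in\pi^\I$ be an eigenvector. The group $Z^0$ stabilizes the line $Rv$. Write $\varepsilon$ for the augmentation of a group algebra. By \eqref{eq:rankone}, for each $s\in\Sa$ there is $\xi_s\in R[U_{A_s}]$ such that
\begin{equation}\label{eq:xi}
v=\xi_s\,n_sv\qquad\text{and}\qquad v\tau_s^*=\varepsilon(\xi_s)\,v .
\end{equation}

\begin{lemma}\label{lem:gallery}
For $x,y\in\Na$ and all large $k$, the vector $xv$ is a linear combination of the vectors $u\,t_0^ky\,v$, $u\in U[x]$. In particular, the vectors $xv$, $x\in\Na$, all generate the same representation of $B$.
\end{lemma}

\begin{proof}
Let $\Psi(x)$ be the set of affine roots with gradient in $\Sigma^+$ that are positive on $x\Cp$. We have $\Psi(t_0^ky)\subset\Psi(x)$ for large $k$. So it suffices to show, for $x,y\in\Na$ with $\Psi(y)\subset\Psi(x)$, that $xv$ lies in the span of $U[x]\,yv$. We use induction on the number of walls between $x\Cp$ and $y\Cp$.

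If there is none, then $x\in yZ^0$ and $xv\in Ryv$. Otherwise, choose $s\in\Sa$ such that $xA_s$ is negative on $y\Cp$. The gradient of $xA_s$ is positive, for otherwise $-xA_s$ would be in $\Psi(y)$ but not in $\Psi(x)$. Therefore
$$\Psi(y)\subset\Psi(xn_s)=\Psi(x)\smallsetminus\{xA_s\},$$
and $U[x]$ contains both $U_{xA_s}$ and $U[xn_s]$. By \eqref{eq:xi}, the vector $xv=(x\xi_sx^{-1})\,xn_sv$ lies in the span of $U_{xA_s}\,xn_sv$. The induction hypothesis applies to $xn_s$ and $y$.
\end{proof}

\begin{lemma}\label{lem:trivial}
If $\pi$ is irreducible admissible and $v$ is of trivial type on some $\Sigma_j$, then $\pi$ is not supercuspidal.
\end{lemma}

\begin{proof}
Let $s\in S_j$. The group algebra of the finite $p$-group $U_{A_s}/U_{A_s+1}$ is local, and $\varepsilon(\xi_s)\ne0$, so the image of $\xi_s$ in it is a unit. This algebra acts on $\pi^{U_{A_s+1}}$, which contains $v$ and $n_sv$. Since $U_{A_s}$ fixes $v$, \eqref{eq:xi} gives $n_sv=\xi_s^{-1}v\in Rv$.

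The line $Rv$ is therefore stable under $t_\alpha$ for every $\alpha\in\Sigma_j$. An open subgroup of $U_\alpha$ fixes $v$, and its conjugates by the powers of $t_\alpha$ exhaust $U_\alpha$. So $v$ is fixed by the group $G_j$ generated by the $U_\alpha$, $\alpha\in\Sigma_j$. This group is normal in $G$, because it is normalized by $Z$ and commutes with the other root subgroups. Hence $G_j$ acts trivially on $\pi$.

Let $P=MN\supset B$ be the proper parabolic subgroup such that $M$ has root system $\Sigma\smallsetminus\Sigma_j$. Then $G=MG_j$ and $N\subset G_j$. So $\pi|_M$ is irreducible, and $\pi$ embeds in $\Ind_P^G(\pi|_M)$ by Frobenius reciprocity. For an open subgroup $J$ of $M$, the group $JG_j$ contains $NJ\oN$ and is thus open in $G$. Hence $\pi^J=\pi^{JG_j}$ is finite dimensional, and $\pi|_M$ is admissible.
\end{proof}

\section{Parabolic induction and pro-$p$ Iwahori invariants}

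Lemmas \ref{lem:exist} and \ref{lem:type} lead to two questions.

\begin{question}\label{q1}
Which eigenvectors can occur in a subquotient of a parabolically induced representation?
\end{question}

\begin{question}\label{q2}
What can be said of an irreducible admissible $\pi$ if some $\tau_t$, $t\in\Lambda^\bullet$, is not nilpotent on $\pi^\I$?
\end{question}

\subsection{Subquotients of parabolic induction: answer to Question \ref{q1}}

\begin{prop}\label{prop:subq}
Let $P=MN$ be a proper parabolic subgroup with $B\subset P$ and $Z\subset M$. Let $\sigma$ be a representation of $M$ with a central character, and let $\pi$ be a subquotient of $\Ind_P^G\sigma$. Then every eigenvector $v\in\pi^\I$ is of sign type or of trivial type on some component of $\Sigma$.
\end{prop}

The proof comes after a lemma on Bruhat cells. For $w\in\Nn$, let $P'=M'N'$ be the conjugate $w^{-1}Pw$, and let $\oN{}'$ be the opposite unipotent radical. Choose $a\in\Lambda$, central in $M'$, such that $\lambda=\nu(a)$ satisfies
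\begin{equation}\label{eq:lambda}
U_\beta\subset N'\iff\beta(\lambda)>0,\qquad U_\beta\subset\oN{}'\iff\beta(\lambda)<0 .
\end{equation}
We have $\lambda\ne0$ because $P\ne G$. Put $B'=B\cap P'$ and $\Gamma=U\cap\oN{}'$. The group $B'$ contains $Z$, and multiplication $B'\times\Gamma\to B$ is a homeomorphism.

For a representation $E$ of $B'$, let $\ind_{B'}^BE$ be the space of smooth functions $f:B\to E$ with $f(b'b)=b'f(b)$ for $b'\in B'$ and with compact support modulo $B'$. The group $B$ acts on it by right translation. Restriction to $\Gamma$ identifies it with $C_c^\infty(\Gamma,E)$.

\begin{lemma}\label{lem:cell}
Let $\Pi$ be a nonzero $B$-subrepresentation of $\pi$. For some $w\in\Nn$ and some representation $E$ of $B'$ trivial on $U\cap N'$, there is a nonzero $B$-equivariant map $\phi:\Pi\to\ind_{B'}^BE$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is a quotient of $\Ind_P^G\sigma$. Order the double cosets $PwB$ so that each initial union is open. The functions supported on these unions form the Bruhat filtration of $\Ind_P^G\sigma$, which is finite and $B$-stable. The map $f\mapsto f(w\,\cdot)$ identifies the graded piece of $PwB$ with $\ind_{B'}^B\sigma$, where $b'\in B'$ acts by $\sigma(wb'w^{-1})$.

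Consider the image of this filtration in $\pi$, and its first step containing $\Pi$. We obtain a nonzero $B$-equivariant map $\Pi\to(\ind_{B'}^B\sigma)/L$, for some $w$ and some $B$-stable subspace $L$.

View $L$ inside $C_c^\infty(\Gamma,\sigma)$. Let $\Gamma_k=a^k(\Gamma\cap\I)a^{-k}$ for $k\in\mathbb Z$. These pro-$p$ groups exhaust $\Gamma$ and form a basis of neighbourhoods of $1$. Since $a$ acts on $\sigma$ by a scalar, it sends $\one_{\Gamma_k}\otimes e$ to $\one_{\Gamma_{k+1}}\otimes e$, up to a nonzero scalar. Hence
$$\sigma_0=\{e\in\sigma\ :\ \one_{\Gamma_k}\otimes e\in L\}$$
does not depend on $k$. Translating by $\Gamma$, we get $C_c^\infty(\Gamma,\sigma_0)\subset L$.

Suppose that the image of $L$ in $C_c^\infty(\Gamma,\sigma/\sigma_0)$ is nonzero. For some $k$, its elements supported in $\Gamma_k$ form a nonzero representation of $\Gamma_k$, which has a nonzero fixed vector. This gives $\one_{\Gamma_k}\otimes e\in L$ with $e\notin\sigma_0$, a contradiction. So $L=C_c^\infty(\Gamma,\sigma_0)$. In particular $\sigma_0=\{f(1):f\in L\}$ is stable under $B'$, and we can take $E=\sigma/\sigma_0$.
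\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subq}]
Apply Lemma \ref{lem:cell} to the representation $\Pi$ of $B$ generated by $v$. By Lemma \ref{lem:gallery}, each $xv$ with $x\in\Na$ generates $\Pi$. Therefore
$$f_x:=\phi(xv)\ne0\qquad(x\in\Na).$$

\emph{Step 1: the support of $f_x$ is $B'U[x]$. In particular $f_x(1)\neq0$.}
Choose a compact set $\Omega\subset U$ with $\supp f_x\subset B'\Omega$. By Lemma \ref{lem:gallery} with $y=x$, for large $k$ the function $f_x$ is a linear combination of the $ut_0^kf_x$, $u\in U[x]$. Hence
$$\supp f_x\subset B'\,\Omega\,t_0^{-k}\,U[x]=B'\,(t_0^k\Omega t_0^{-k})\,U[x].$$
For large $k$ we have $t_0^k\Omega t_0^{-k}\subset U[x]$, so $\supp f_x\subset B'U[x]$. Equality holds because $f_x$ is nonzero and fixed by $U[x]$.

\smallskip

\emph{Step 2: let $s\in\Sa$ and let $\beta\in\Sigma^+$ be $W_0$-conjugate to $\alpha_s$. Then}
\begin{equation}\label{eq:dicho}
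\beta(\lambda)>0\ \Longrightarrow\ v\tau_s^*\ne0,\qquad\qquad\beta(\lambda)<0\ \Longrightarrow\ v\tau_s\ne0 .
\end{equation}
Choose $x\in\Na$ with $x\alpha_s=\beta$. Put $A=xA_s$, so that $U_A\subset U_\beta\subset U$.

If $\beta(\lambda)>0$, then $U_\beta\subset U\cap N'$ acts trivially on $E$. By \eqref{eq:xi} we have $f_x=(x\xi_sx^{-1})f_{xn_s}$, and evaluating at $1$ gives $f_x(1)=\varepsilon(\xi_s)f_{xn_s}(1)$. By Step 1, $\varepsilon(\xi_s)\ne0$, that is, $v\tau_s^*\ne0$.

If $\beta(\lambda)<0$, then $U_\beta\subset\Gamma$. Put $y=xn_s^{-1}$. By \eqref{eq:taus},
$$\phi\bigl(x(v\tau_s)\bigr)(1)=\sum_{u\in U_A/U_{A+1}}f_y(u).$$
The factorization $U[y]=(U[y]\cap B')(U[y]\cap\Gamma)$ shows that $B'U[y]\cap U_\beta=U[y]\cap U_\beta$. This group is $U_{A+1}$, since $-1<A<0$ on $y\Cp$. By Step 1 the sum reduces to $f_y(1)$, which is nonzero. So $v\tau_s\ne0$.

\smallskip

\emph{Step 3: conclusion.}
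Choose $j$ such that $\lambda$ has a nonzero projection on $\Ap_j$. Choose $\eta$ in the open dominant chamber of $\Ap_j$ with $(\lambda,\eta)\ne0$. Let $s\in S_j$ and let $O\subset\Sigma_j$ be the $W_0$-orbit of $\alpha_s$. Since $O=-O$, the bilinear form $\sum_{\beta\in O\cap\Sigma^+}\beta\otimes\beta$ on $\Ap_j$ is $W_0$-invariant. It is nonzero and positive semidefinite, and $W_0$ acts irreducibly on $\Ap_j$, so it is a positive multiple of the scalar product. Thus
$$\sum_{\beta\in O\cap\Sigma^+}\beta(\lambda)\beta(\eta)=\kappa_s\,(\lambda,\eta)\qquad\text{with }\kappa_s>0 .$$
Every $\beta(\eta)$ in this sum is positive. So for each $s\in S_j$ there is a positive root $\beta$, conjugate to $\alpha_s$, such that $\beta(\lambda)$ has the sign of $(\lambda,\eta)$. By \eqref{eq:dicho}, $v$ is of trivial type on $\Sigma_j$ if $(\lambda,\eta)>0$, and of sign type on $\Sigma_j$ if $(\lambda,\eta)<0$.
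\end{proof}

\subsection{Nonzero eigenvalues of translations: answer to Question \ref{q2}}

\begin{prop}\label{prop:ord}
Let $\pi$ be irreducible admissible. If $\tau_t$ is not nilpotent on $\pi^\I$ for some $t\in\Lambda^\bullet$, then $\pi$ is not supercuspidal.
\end{prop}

The proof uses two lemmas. Fix $v\ne0$ in $\pi^\I$ and $c\in R^\times$ with $v\tau_t=cv$, and put $a=t^{-1}$. Let $P=MN$ and $\oP=M\oN$ be the opposite proper parabolic subgroups such that the roots of $N$, $M$ and $\oN$ are respectively positive, zero and negative at $\nu(t)$. The element $a$ is central in $M$ and contracts $N$, while $a^{-1}$ contracts $\oN$.

Put $\I_M=\I\cap M$ and $N_k=a^k(\I\cap N)a^{-k}$. By \eqref{eq:iwahori}, for $k\ge0$,
\begin{equation}\label{eq:Ik}
\I\cap a^k\I a^{-k}=N_k\,\I_M\,(\I\cap\oN),\qquad N_0/N_k\xrightarrow{\ \sim\ }\I/(\I\cap a^k\I a^{-k}).
\end{equation}
Define an operator $h$ on $\pi^{N_0}$ by $he=\sum_{u\in N_0/N_1}uae$. Then $h^ke=\sum_{u\in N_0/N_k}ua^ke$, and $hv=v\tau_t=cv$ by \eqref{eq:Ik}.

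Let $P$ act on $C_c^\infty(N)$ by $(u\varphi)(x)=\varphi(xu)$ for $u\in N$ and $(m\varphi)(x)=\varphi(m^{-1}xm)$ for $m\in M$. Let $\mathcal D$ be the space of $N$-equivariant linear maps $\mu:C_c^\infty(N)\to\pi$ such that $\mu(a\varphi)=c^{-1}a\mu(\varphi)$ for all $\varphi$. The group $M$ acts on $\mathcal D$ by $(m\mu)(\varphi)=m\mu(m^{-1}\varphi)$, and $a$ acts by the scalar $c$.

\begin{lemma}\label{lem:D}
The representation $\mathcal D$ of $M$ is smooth and has an irreducible admissible subrepresentation $\sigma$.
\end{lemma}

\begin{proof}
The space $C_c^\infty(N)$ is the increasing union of the subspaces with bases $(u\one_{N_k})_{u\in N/N_k}$. We have $\one_{N_k}=a^k\one_{N_0}=\sum_{u\in N_k/N_{k+1}}u\one_{N_{k+1}}$. It follows that $\mu\mapsto\mu(\one_{N_0})$ is an isomorphism
$$\mathcal D\xrightarrow{\ \sim\ }\{e\in\pi^{N_0}\ :\ he=ce\},$$
whose inverse is given by $\mu(u\one_{N_k})=c^{-k}ua^ke$. It is $\I_M$-equivariant, because $\I_M$ normalizes $N_0$. So $\mathcal D$ is smooth, and it is nonzero because $hv=cv$.

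Suppose that $e\in\pi^{N_0}$ is fixed by $\I_M$ and that $he=ce$. For large $k$ the group $a^{-k}(\I\cap\oN)a^k$ fixes $e$, so $\I\cap a^k\I a^{-k}$ fixes $a^ke$. By \eqref{eq:Ik}, the vector $e=c^{-k}\sum_{u\in N_0/N_k}ua^ke$ is then fixed by $\I$. Hence $\mathcal D^{\I_M}$ embeds in $\pi^\I$ and is finite dimensional.

For an open normal subgroup $J$ of $\I_M$, the $R[\I_M/J]$-module $\mathcal D^J$ has socle $\mathcal D^{\I_M}$. It embeds in the injective hull of this socle, which is finite dimensional. So $\mathcal D$ is admissible. Finally, choose a nonzero subrepresentation whose $\I_M$-invariants have minimal dimension. These invariants generate an irreducible subrepresentation $\sigma$.
\end{proof}

Let $X\subset\Ind_{\oP}^G\sigma$ be the $P$-stable subspace of functions supported in the open set $\oP N$. Restriction to $N$ identifies $X$ with $C_c^\infty(N)\otimes\sigma$. The map
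$$\theta:X\to\pi,\qquad\varphi\otimes\mu\mapsto\mu(\varphi)$$
is nonzero and $P$-equivariant.

\begin{lemma}\label{lem:local}
If $g\in G$ and both $f$ and $gf$ lie in $X$, then $\theta(gf)=g\theta(f)$.
\end{lemma}

\begin{proof}
Cutting the support of $f$ into pieces, we may assume that $f=\one_\Omega\otimes\mu$, with $\Omega\subset N$ compact open and $\mu\ne0$. The condition $gf\in X$ means that $g\Omega^{-1}\subset P\oN$. For $u\in\Omega^{-1}$, write $gu=p_u\bar n_u$ with $p_u\in P$ and $\bar n_u\in\oN$. The elements $\bar n_u$ stay in a compact set.

Put $f_0=\one_{N_0}\otimes\mu$. Take $k$ so large that $N_k\Omega=\Omega$ and that all the $a^{-k}\bar n_ua^k$ fix both $f_0$ and $\theta(f_0)$. Then $f=c^{-k}\sum_uua^kf_0$, where $u$ runs over representatives of $\Omega^{-1}/N_k$. Therefore
$$gf=c^{-k}\sum_up_ua^kf_0,\qquad g\theta(f)=c^{-k}\sum_ugua^k\theta(f_0)=c^{-k}\sum_up_ua^k\theta(f_0).$$
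The lemma follows because $\theta$ is $P$-equivariant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ord}]
For $g\in G$, the space $gX$ consists of the functions supported in $\oP Ng^{-1}$. Define $\theta_g:gX\to\pi$ by $\theta_g(f)=g\theta(g^{-1}f)$. By Lemma \ref{lem:local}, any two of these maps agree on the intersection of their domains.

Suppose that a finite sum $\sum_if_i$, with $f_i\in g_iX$, is zero. We claim that $\sum_i\theta_{g_i}(f_i)=0$. The supports of the $f_i$ generate a finite partition of $\oP\backslash G$ into open and closed sets $Y$. For a given $Y$, the nonzero functions among the $\one_Yf_i$ all have support $Y$, so they lie in a single space $gX$. Hence $\sum_i\theta_{g_i}(\one_Yf_i)=\theta_g(\sum_i\one_Yf_i)=0$. Summing over $Y$ proves the claim.

The $\theta_g$ thus define a nonzero $G$-equivariant map from the subrepresentation $\sum_ggX$ of $\Ind_{\oP}^G\sigma$ to $\pi$. As $\pi$ is irreducible, it is a subquotient of $\Ind_{\oP}^G\sigma$.
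\end{proof}

\section{Supersingularity and supercuspidality}

\subsection{Supersingular representations: definitions}\label{sec:satake}

This subsection is needed only for condition (4) of the theorem. Let $\rho$ be an irreducible representation of $\K$, and let $\mathcal Z(\rho)$ be the center of $\End_G(\ind_\K^G\rho)$. For a parabolic subgroup $P=MN$ with $B\subset P$ and $Z\subset M$, the Satake transform is an injective algebra homomorphism
$$\mathcal S_M:\End_G(\ind_\K^G\rho)\to\End_M(\ind_{M\cap\K}^M\rho_{N\cap\K}).$$
A character $\chi$ of $\mathcal Z(\rho)$ is \emph{supersingular} if, for every $P\ne G$, it does not extend through $\mathcal S_M$ to the center of the target. Following \cite[\S5.1]{OV}, an irreducible admissible $\pi$ is \emph{supersingular} if, for some $\rho$, there is a nonzero element of $\Hom_G(\ind_\K^G\rho,\pi)$ on which $\mathcal Z(\rho)$ acts by a supersingular character.

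Put $\sigma_\rho=\ind_{Z^0}^Z\rho_{U\cap\K}$. We use the following results of Henniart and Vign\'eras \cite{HV1}, \cite{HV2}, which are recalled in \cite[\S\S1.6, 2.2, 2.3]{AHerV}.
\begin{itemize}
\item[(S1)] There is an injective $G$-equivariant map $\mathcal I:\ind_\K^G\rho\to\Ind_B^G\sigma_\rho$ such that $\mathcal I(\Phi f)=\mathcal S_Z(\Phi)\circ\mathcal I(f)$ for all $f$ and all $\Phi\in\End_G(\ind_\K^G\rho)$.
\item[(S2)] Let $t\in\Lambda$ with $\nu(t)$ dominant. The endomorphism $\sigma_\rho(t)$, which is the Hecke operator supported on $Z^0t^{-1}$, equals $\mathcal S_Z(\Phi_t)$ for a unique $\Phi_t\in\mathcal Z(\rho)$. If the roots of $M$ are those vanishing at $\nu(t)$, then $\mathcal S_M$ and its restriction to the centers are localizations at $\Phi_t$.
\end{itemize}
By (S2), $\chi$ is supersingular if and only if $\chi(\Phi_t)=0$ for all $t\in\Lambda^\bullet$ with $\nu(t)$ dominant.

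\begin{lemma}\label{lem:satake}
Let $t\in\Lambda$ with $\nu(t)$ dominant. Then $ez_{t^{-1}}=\Phi_t(e)$ for all $e\in(\ind_\K^G\rho)^\I$.
\end{lemma}

\begin{proof}
By (S1), and since $G=B\Nn\I$, it suffices to prove that
\begin{equation}\label{eq:ps}
(fz_{t^{-1}})(x)=\sigma_\rho(t)f(x)\qquad\text{for }f\in(\Ind_B^G\sigma_\rho)^\I\text{ and }x\in\Nn .
\end{equation}
Let $y\in\Nn$ and $s\in\Sa$. All functions in $\Ind_B^G\sigma_\rho$ are left $U$-invariant. Evaluating \eqref{eq:rankone} at $y$ and \eqref{eq:taus} at $yn_s$, we find
\begin{equation}\label{eq:steps}
(f\tau_s^*)(yn_s)=f(y)\ \text{ if }y\alpha_s\in\Sigma^+,\qquad(f\tau_s)(yn_s)=q_sf(y)=0\ \text{ if }y\alpha_s\notin\Sigma^+ .
\end{equation}
We also have $(f\tau_\omega)(y\omega)=f(y)$ when $\ell(\omega)=0$.

Choose a regular $o$ such that $\gamma(o)>0$ exactly when $x\gamma\in\Sigma^+$. Let $t'$ be in the orbit of $t^{-1}$. Apply \eqref{eq:steps} along a reduced expression of $t'$, starting from $y=xt'^{-1}$. With the notation of \eqref{eq:walk}, we get
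$$(fE_o(t'))(x)=\begin{cases}f(xt'^{-1})&\text{if }\gamma_i(o)>0\text{ for all }i,\\0&\text{otherwise.}\end{cases}$$
The roots occurring among the $\gamma_i$ are those that are negative at $\nu(t')$. So the first case occurs exactly when $\nu(xt'^{-1}x^{-1})$ is dominant, that is, when $xt'^{-1}=tx$. Summing over $t'$ gives \eqref{eq:ps}.
\end{proof}

\subsection{Proof of the main theorem}

We now prove Theorem \ref{thm:intro}. Let $\pi$ be irreducible admissible. The generalized eigenspaces of $\mathcal Z_T$ in the finite dimensional space $\pi^\I$ are $\Hh$-submodules. Write
$$\pi^\I=\m_0\oplus\m_1,$$
where $\m_0$ collects the characters that vanish on $\mathcal Z_{T,\ell>0}$ and $\m_1$ collects the others. Then $\m_0$ is the set of supersingular elements of $\pi^\I$. Condition (2) says that $\m_1=0$, and condition (3) says that $\m_0\ne0$. Since $\pi^\I\ne0$, (2) implies (3).

\medskip

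\noindent\textbf{A)} \emph{(3) implies (1).} By \eqref{eq:ztau}, every $\tau_t$ with $t\in\Lambda^\bullet$ is nilpotent on $\m_0\ne0$. By Lemma \ref{lem:exist}, $\m_0$ contains an eigenvector. By Lemma \ref{lem:type}, there is no component on which it is of sign type or of trivial type. An irreducible admissible representation of a Levi subgroup has a central character, and every parabolic subgroup is conjugate to one containing $B$. So Proposition \ref{prop:subq} shows that $\pi$ is supercuspidal.

\medskip

\noindent\textbf{B)} \emph{(1) implies (2).} Let $\pi$ be supercuspidal. By Proposition \ref{prop:ord}, every $\tau_t$ with $t\in\Lambda^\bullet$ is nilpotent on $\pi^\I$. Suppose that $\m_1\ne0$. By Lemma \ref{lem:exist}, $\m_1$ contains an eigenvector. By Lemma \ref{lem:type}, it is of sign type or of trivial type on some component. Sign type contradicts the nilpotence of the $\tau_t$, by \eqref{eq:types}. Trivial type contradicts Lemma \ref{lem:trivial}. Hence $\m_1=0$.

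\medskip

\noindent\textbf{C)} \emph{(2) implies (4), and (4) implies (3).} Consider a triple $(\rho,\psi,\chi)$, where $\psi:\ind_\K^G\rho\to\pi$ is a nonzero $G$-equivariant map on which $\mathcal Z(\rho)$ acts by the character $\chi$. Such triples exist because $\pi$ is nonzero and admissible. Let $e\in\ind_\K^G\rho$ be a nonzero $\I$-fixed function supported on $\K$. It generates $\ind_\K^G\rho$, so $v=\psi(e)$ is a nonzero element of $\pi^\I$. By Lemma \ref{lem:satake},
$$vz_{t^{-1}}=\chi(\Phi_t)\,v\qquad(t\in\Lambda^\bullet,\ \nu(t)\text{ dominant}).$$
These elements $z_{t^{-1}}$ span $\mathcal Z_{T,\ell>0}$. Thus $\chi$ is supersingular if and only if $v\in\m_0$.

If (2) holds, then $\chi$ is supersingular for every triple, which gives (4). If (4) holds, then $v\in\m_0$ for some triple, which gives (3). \qed

\medskip

The argument in C) also shows that if one Hecke eigenvalue $\chi$ of $\pi$ is supersingular, then all of them are. The theorem therefore holds as well with the definition of supersingularity used in \cite{AHHV}.

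\end{document}
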